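\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\RCOM}{\mathcal{R}^{\mathrm{s}}_{\mathrm{COM}}}
\newcommand{\RDDF}{\mathcal{R}^{\mathrm{s}}_{\mathrm{DDF}}}

\begin{document}

\title{A Short Proof That Compression Matches Distributed Decode-Forward
in the Downlink Cloud Radio Access Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits two coding strategies for the downlink of a cloud radio
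access network (C-RAN), where a central processor reaches the users through
base stations (BSs) fed by rate-limited fronthaul links. The generalized
compression strategy carries out Marton's multicoding and multivariate
compression one after the other, whereas distributed decode-forward (DDF)
carries them out together. Patil and Yu showed that the two strategies have
the same rate region when only the total fronthaul capacity is constrained.
Their proof assumes that Marton's region is a polymatroid and builds a
time-sharing scheme for every corner point of the DDF region. We give a short
proof that uses no polymatroid assumption, no corner points, and no
time-sharing. Each auxiliary variable is erased as often as the target rates
permit. This makes Marton's sum-rate constraint tight, and the data processing
inequality then shows that the fronthaul suffices. As a further result, a
similar argument applied to the BS powers shows that a single Gaussian
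compression scheme comes within a constant gap of the sum capacity under
individual fronthaul constraints.
\end{abstract}

\section{Introduction}

This paper concerns the downlink of a cloud radio access network (C-RAN). A
central processor (CP) holds one message for each user and is joined to the
base stations (BSs) by noiseless fronthaul links of finite capacity. The CP
must therefore solve two problems: encoding the messages for a broadcast
channel, and describing the resulting signals to the BSs. Patil and Yu
\cite{PY} showed that, under a sum fronthaul constraint, solving these problems
in succession is as good as solving them jointly by distributed decode-forward.
Our aim is a simpler proof of their theorem.

\subsection{Coding Strategies}

In a compression strategy, the CP precodes the messages and then quantizes the
signal of each BS. The signals may be quantized separately \cite{SSPS}, or
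with correlated quantization noises, which is known as multivariate compression
\cite{PSSS}. The generalized compression strategy of \cite{PY} uses Marton's
multicoding \cite{Marton} as the precoder. The distributed decode-forward (DDF)
strategy of Lim, Kim, and Kim \cite{LKK} instead chooses the Marton codewords
and the BS codewords in one search. It achieves the capacity region of the
Gaussian C-RAN to within a constant gap; see \cite{GHK,WWZ} for refinements.

The equivalence of the two strategies under a sum fronthaul constraint is
\cite[Theorem~3]{PY}. Later papers such as \cite{GHK,GW} quote it, and we know
of no other proof. The proof in \cite{PY} follows the corner-point method used
for the uplink in \cite{ZXYC} and for source coding in \cite{CW}. It rewrites
the DDF region as a truncated polymatroid and lists the corner points by the
greedy algorithm. For each corner point it then solves for a time-sharing
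fraction between two compression schemes and bounds their average fronthaul
rate. Marton's region is assumed to be a polymatroid throughout, although, as
\cite{PY} points out, it need not be one.

Our proof starts from an older device. Replacing an auxiliary variable by a
randomly erased copy is how the two forms of the compress-forward bound for the
relay channel are reconciled \cite[Appendix~16C]{EK}. Wu and Xie \cite{WX}
extended that equivalence to several relays, using an extremal choice of the
auxiliary variables and a family of sets closed under union. We also use the
standard fact that the tight sets of a submodular system are closed under union
\cite{Edmonds}. Finally, our data processing step extends an inequality in
\cite[Appendix~C]{PY}, which covers the case where each auxiliary variable is
either kept or removed entirely.

\subsection{Contributions}

This paper observes that the total fronthaul rates required by the two
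strategies differ only by the slack in Marton's sum-rate constraint, and that
erasures remove this slack at no cost. The results are as follows.
\begin{enumerate}
\item We give a short, self-contained proof that the two strategies have the
same rate region under a sum fronthaul constraint, for any discrete memoryless
channel (DMC) and any numbers of users and BSs.
\item The proof gives more than the original statement. It makes no polymatroid
assumption, and it matches each DDF operating point by one compression scheme
with the same channel input distribution.
\item We recover the two constant-gap results of \cite{PY} for the Gaussian
C-RAN, each without time-sharing:
\begin{enumerate}
\item for the capacity region under a sum fronthaul constraint;
\item for the sum capacity under individual fronthaul constraints.
\end{enumerate}
\end{enumerate}

\subsection{Notation and organization}

We write $[1:n]=\{1,\ldots,n\}$ and $X(\cS)=(X_l:l\in\cS)$, and use boldface
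for a full tuple such as $\bX$. Sums of rates are abbreviated as
$R_\cD=\sum_{k\in\cD}R_k$ and $C_\cS=\sum_{l\in\cS}C_l$. Logarithms are to
base two. The total correlation is
\begin{equation}
T(X(\cS))=\sum_{l\in\cS}I\big(X_l;X(\cS\cap[1:l-1])\big),
\end{equation}
which equals $\sum_{l\in\cS}H(X_l)-H(X(\cS))$ for finite alphabets. A set
function $s$ is submodular if
$s(\cD\cup\cD')+s(\cD\cap\cD')\le s(\cD)+s(\cD')$. Equivalently, the increment
$s(\cD\cup\{k\})-s(\cD)$, for $k\notin\cD$, does not increase as $\cD$ grows.

Section~\ref{sec:model} sets up the model, and Sections~\ref{sec:com}
and~\ref{sec:ddf} recall the two strategies. Section~\ref{sec:compare} states
the results and explains the ideas, and Section~\ref{sec:conclusion} closes the
paper. The complete proof of the main theorem is Appendix~\ref{app:main}. The
other two appendices treat the Gaussian network.

\section{System Model}
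\label{sec:model}

The network has BSs $l\in\cL=[1:L]$ and users $k\in\cK=[1:K]$. The fronthaul
link of BS $l$ has capacity $C_l$. The BSs reach the users over a DMC
$p(\mathbf{y}|\mathbf{x})$, possibly with constraints on the distribution of
$\bX$. In a block of length $n$, the CP maps messages of rates
$R_1,\ldots,R_K$ to an index of $nC_l$ bits for each BS $l$. Each BS maps its
index to a codeword, and each user decodes its own message. A rate tuple is
achievable if the average error probability can be made to vanish. All rates
and capacities are nonnegative.

In the Gaussian C-RAN, $\bY=\bH\bX+\mathbf{Z}$ with
$\mathbf{Z}\sim\mathcal{N}(0,\sigma^2\mathbf{I})$, and every BS has power
constraint $P$. Let $\bH_{\cD,\cS}$ be the submatrix of $\bH$ with rows $\cD$
and columns $\cS$, and put
\begin{equation}
F(\cD,\cS)=\frac12\log\det\Big(\mathbf{I}
+\frac{P}{\sigma^2}\bH_{\cD,\cS}\bH_{\cD,\cS}^T\Big).
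\end{equation}
The cut-set bound \cite[Proposition~4]{GHK} states that for every achievable
rate tuple there is an admissible input distribution with
$R_\cD\le C_\cS+I(X(\cS^c);Y(\cD)|X(\cS))$ for all $\cD\subseteq\cK$ and
$\cS\subseteq\cL$. The covariance of $\bX$ has trace at most $LP$, so it is
dominated by $LP\mathbf{I}$. The Gaussian maximum entropy bound then gives
\begin{equation}
R_\cD\le C_\cS+F(\cD,\cS^c)+\frac{|\cD|}{2}\log L.
\label{eq:cutset}
\end{equation}

\section{Generalized Compression Strategy}
\label{sec:com}

Both strategies are specified by a distribution $p(\mathbf{u},\mathbf{x})$ that
meets the input constraints, where $\bU=(U_1,\ldots,U_K)$ and
$\bU\to\bX\to\bY$ is a Markov chain. Define Marton's set function
\begin{equation}
f_U(\cD)=\sum_{k\in\cD}I(U_k;Y_k)-T(U(\cD)).
\end{equation}
It is submodular, because its increment $I(U_k;Y_k)-I(U_k;U(\cD))$ does not
increase as $\cD$ grows.

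\begin{definition}
A tuple $(R_1,\ldots,R_K,C_1,\ldots,C_L)$ is a \emph{compression tuple} under
$p(\mathbf{u},\mathbf{x})$ if
\begin{align}
R_\cD&\le f_U(\cD) &&\text{for all }\cD\subseteq\cK,
\label{eq:marton}\\
C_\cS&\ge I(\bU;X(\cS))+T(X(\cS)) &&\text{for all }\cS\subseteq\cL.
\label{eq:fronthaul}
\end{align}
\end{definition}

These are the conditions under which Marton's multicoding followed by
multivariate compression succeeds \cite[Theorem~1]{PY}. They are written there
with strict inequalities; Remark~\ref{rem:strict} shows that our proof covers
that convention as well. A user is \emph{switched off} by giving it rate zero
and a constant auxiliary variable. The conditions then reduce to those for the
remaining users.

The function $f_U$ need not be monotone, so the polymatroid assumption is a
real restriction. For example, let $U_1=U_2=Y_1=X_1$ be a uniform bit, and let
$Y_2$ be a noisy copy of it. Then $f_U(\{1,2\})=I(X_1;Y_2)<1=f_U(\{1\})$, and
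the greedy algorithm assigns user 2 a negative rate.

\section{Distributed Decode-Forward}
\label{sec:ddf}

The DDF conditions of \cite{LKK}, specialized to the C-RAN in
\cite[Theorem~2]{PY}, couple the rates with the fronthaul capacities.

\begin{definition}
A tuple $(R_1,\ldots,R_K,C_1,\ldots,C_L)$ is a \emph{DDF tuple} under
$p(\mathbf{u},\mathbf{x})$ if, for all $\cD\subseteq\cK$ and
$\cS\subseteq\cL$,
\begin{equation}
R_\cD\le f_U(\cD)+C_\cS-I(U(\cD);X(\cS))-T(X(\cS)).
\label{eq:ddf}
\end{equation}
\end{definition}

For the Gaussian C-RAN we use the distribution of \cite{LKK}, allowing each BS
its own power $P_l\le P$:
\begin{equation}
X_l\sim\mathcal{N}(0,P_l),\qquad \bU=\bH\bX+\tilde{\mathbf{Z}}.
\label{eq:gauss}
\end{equation}
Here $\tilde{\mathbf{Z}}\sim\mathcal{N}(0,\sigma^2\mathbf{I})$, and
$X_1,\ldots,X_L,\mathbf{Z},\tilde{\mathbf{Z}}$ are independent. Thus
$T(X(\cS))=0$. Since $h(U_k|Y_k)\le h(\tilde Z_k-Z_k)=h(\tilde Z_k)+\frac12$,
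we also have
\begin{align}
f_U(\cD)&=h(U(\cD))-\sum_{k\in\cD}h(U_k|Y_k)\nonumber\\
&\ge I(U(\cD);\bX)-|\cD|/2.
\label{eq:halfbit}
\end{align}

\section{Compression versus DDF}
\label{sec:compare}

\subsection{Rate Region Under Sum Fronthaul Constraint}

\begin{definition}
Take the closed convex hull of the compression tuples over all distributions.
The region $\RCOM(C)$ consists of the rate tuples $(R_1,\ldots,R_K)$ of those
points of the hull that have $C_\cL\le C$. The region $\RDDF(C)$ is obtained
from the DDF tuples in the same way.
\end{definition}

\begin{theorem}
\label{thm:main}
For every DMC and every sum fronthaul constraint $C$,
\[
\RCOM(C)=\RDDF(C).
\]
Moreover, every DDF tuple under $p(\mathbf{u},\mathbf{x})$ has the same user
rates and the same total fronthaul as some compression tuple under
$p(\mathbf{v},\mathbf{x})$, where each $V_k$ is the output of an erasure
channel with input $U_k$.
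\end{theorem}

To see the idea, define the \emph{overhead}
\begin{equation}
\Delta_U=I(\bU;\bX)-f_U(\cK).
\label{eq:overhead}
\end{equation}
The DDF condition \eqref{eq:ddf} with $(\cD,\cS)=(\cK,\cL)$ and the compression
condition \eqref{eq:fronthaul} with $\cS=\cL$ are, respectively,
\begin{align}
C_\cL&\ge R_\cK+\Delta_U+T(\bX),\label{eq:ddfcost}\\
C_\cL&\ge f_U(\cK)+\Delta_U+T(\bX).\label{eq:comcost}
\end{align}
DDF pays for the sum rate that is carried, while compression pays for the sum
rate that Marton's code could carry. It is therefore enough to weaken $\bU$
until these two agree, without raising the overhead.

Consider two users, and let $V_k$ be $U_k$ erased with probability
$1-\theta_k$. Marton's constraints for $\bV$ are
\begin{align*}
R_1&\le\theta_1I(U_1;Y_1),\qquad R_2\le\theta_2I(U_2;Y_2),\\
R_1+R_2&\le\theta_1I(U_1;Y_1)+\theta_2I(U_2;Y_2)
-\theta_1\theta_2I(U_1;U_2).
\end{align*}
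Lower $\theta_1$ and $\theta_2$ until neither can be lowered further. At that
point either the third constraint is tight, or the first two are both tight,
which forces the third to be tight as well. The overhead has not grown, because
it is a relative entropy and so obeys the data processing inequality.
Appendix~\ref{app:main} gives the proof for any number of users.

\begin{corollary}
\label{cor:gauss}
In the Gaussian C-RAN, let $\delta=\frac12\log(2L)$. If $(R_1,\ldots,R_K)$
satisfies the cut-set bound for some fronthaul capacities with $C_\cL\le C$,
then the rates $\max\{R_k-\delta,0\}$, $k\in\cK$, lie in $\RCOM(C)$. One
jointly Gaussian distribution suffices to attain them.
\end{corollary}

This contains \cite[Corollary~2]{PY} and is proved in
Appendix~\ref{app:cor}.

\subsection{Sum Rate Under Individual Fronthaul Constraints}

The second result of Patil and Yu \cite[Theorem~4]{PY} is that compression
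comes within a constant gap of the Gaussian sum capacity when each $C_l$ is
fixed. They prove it by time-sharing between sets of active BSs. Under a sum
constraint, they also show that time-sharing can be replaced by scaling all BS
powers by a common factor \cite[Section~V-C]{PY}. Scaling the powers separately
handles individual constraints.

\begin{theorem}
\label{thm:sumrate}
In the Gaussian C-RAN with any fronthaul capacities $C_1,\ldots,C_L$, one
jointly Gaussian distribution supports a compression tuple
$(R_1,\ldots,R_K,C_1,\ldots,C_L)$ with
\begin{equation}
R_\cK\ge\min_{\cS\subseteq\cL}\{C_\cS+F(\cK,\cS^c)\}-K/2.
\label{eq:sumrate}
\end{equation}
By \eqref{eq:cutset}, this sum rate is within $\frac K2\log(2L)$ bits of the
cut-set bound.
\end{theorem}

The idea is to raise the powers as far as the fronthaul allows. Every BS then
either transmits at full power or belongs to a set whose fronthaul is
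exhausted, and these two groups of BSs form the cut. The proof is in
Appendix~\ref{app:sumrate}.

\section{Conclusion}
\label{sec:conclusion}

This paper gives a short proof of the theorem of Patil and Yu that generalized
compression and DDF have the same rate region under a sum fronthaul constraint.
Erasing the auxiliary variables removes the slack in Marton's sum-rate
constraint and cannot increase the overhead. The theorem therefore holds
without a polymatroid assumption and without time-sharing. The proof
redistributes the fronthaul among the BSs, so it does not decide whether the
two regions also coincide under individual fronthaul constraints.

\appendices

\section{Proof of Theorem \ref{thm:main}}
\label{app:main}

Conditions \eqref{eq:marton} and \eqref{eq:fronthaul} imply \eqref{eq:ddf},
since $I(U(\cD);X(\cS))\le I(\bU;X(\cS))$. Hence
$\RCOM(C)\subseteq\RDDF(C)$.

Conversely, fix a DDF tuple under $p(\mathbf{u},\mathbf{x})$. It satisfies
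\eqref{eq:marton}, which is \eqref{eq:ddf} with $\cS=\emptyset$, and it
satisfies \eqref{eq:ddfcost}. We use nothing else about it. For
$\theta\in[0,1]^K$, let $V_k$ equal $U_k$ with probability $\theta_k$ and an
erasure symbol otherwise. The erasures are independent of each other and of
$(\bU,\bX,\bY)$.

\emph{1) Erase until the sum-rate constraint is tight.}
The set of $\theta$ for which
\begin{equation}
s(\cD):=f_V(\cD)-R_\cD\ge0\quad\text{for all }\cD\subseteq\cK
\label{eq:slack}
\end{equation}
is compact, by continuity, and contains $(1,\ldots,1)$. Fix a point of this set
that minimizes $\sum_k\theta_k$. Call $\cD$ \emph{tight} if $s(\cD)=0$. The
empty set is tight. Since $s$ is submodular, any two tight sets $\cD,\cD'$
satisfy
\begin{equation}
0\le s(\cD\cup\cD')\le s(\cD)+s(\cD')-s(\cD\cap\cD')\le0.
\label{eq:union}
\end{equation}
So the union $\cA$ of all tight sets is tight.

Let $k\notin\cA$. Then $s$ is positive on the sets containing $k$, and it does
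not depend on $\theta_k$ on the other sets. Hence $\theta_k=0$, or else
$\theta_k$ could be lowered. Thus $V_k$ is constant for all $k\notin\cA$, and
\begin{equation}
f_V(\cK)=f_V(\cA)=R_\cA\le R_\cK.
\label{eq:tight}
\end{equation}

\emph{2) The overhead does not increase.}
Expanding \eqref{eq:overhead} gives
\begin{equation}
\Delta_U=\mathbb{E}\log\frac{p(\bU|\bX)}{\prod_kp(U_k|Y_k)}.
\end{equation}
Because $\bU\to\bX\to\bY$ is a Markov chain, this is the relative entropy
between $p(\mathbf{u}|\mathbf{x})$ and $\prod_kp(u_k|y_k)$, averaged over
$p(\mathbf{x},\mathbf{y})$. The same holds for $\bV$. The channel
$\prod_kp(v_k|u_k)$ maps these two distributions to
$p(\mathbf{v}|\mathbf{x})$ and $\prod_kp(v_k|y_k)$. By the data processing
inequality, $\Delta_V\le\Delta_U$. Together with \eqref{eq:tight} and
\eqref{eq:ddfcost}, this yields
\begin{align}
I(\bV;\bX)+T(\bX)&=f_V(\cK)+\Delta_V+T(\bX)\nonumber\\
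&\le R_\cK+\Delta_U+T(\bX)\le C_\cL.
\label{eq:total}
\end{align}

\emph{3) Divide the fronthaul among the BSs.}
Put $C'_l=I(X_l;\bV,X_1,\ldots,X_{l-1})$. By the chain rule,
\begin{align*}
C'_\cS&\ge\sum_{l\in\cS}I\big(X_l;\bV,X(\cS\cap[1:l-1])\big)\\
&=I(\bV;X(\cS))+T(X(\cS)),
\end{align*}
with equality for $\cS=\cL$. So $C'_\cL\le C_\cL$ by \eqref{eq:total}, and we
add any surplus to $C'_1$. In view of \eqref{eq:slack},
$(R_1,\ldots,R_K,C'_1,\ldots,C'_L)$ is a compression tuple under
$p(\mathbf{v},\mathbf{x})$ with $C'_\cL=C_\cL$. The distribution of $\bX$ is
unchanged, so the input constraints still hold.

This replacement preserves $(R_1,\ldots,R_K,C_\cL)$, so it extends to convex
combinations of DDF tuples. It also extends to their limits, because
nonnegative fronthaul vectors with bounded sum have a convergent subsequence.
Hence $\RDDF(C)\subseteq\RCOM(C)$. \qed

\begin{remark}
\label{rem:strict}
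Suppose that both strategies are defined by strict inequalities, omitting the
trivial ones in which every index set is empty. The first inclusion is
unaffected. For the second, \eqref{eq:marton} and \eqref{eq:ddfcost} survive
raising every $R_k$ and lowering every $C_l$ by a small $\epsilon>0$. Apply the
proof to the perturbed tuple, then restore the rates and add $\epsilon$ to
every $C'_l$. All the compression inequalities now hold strictly.
\end{remark}

\begin{remark}
\label{rem:alphabets}
The proof applies to arbitrary alphabets when the information quantities are
finite. Indeed, $f_V(\cD)$ is the expectation of $f_U(\cD\cap\mathcal{E})$ over
the random set $\mathcal{E}$ of unerased users, so it is still continuous in
$\theta$. Under \eqref{eq:gauss} one may instead take
$V_k=\sqrt{\theta_k}\,U_k+\sqrt{1-\theta_k}\,N_k$, with independent standard
Gaussian $N_k$. The covariance of $(\bV,\bY)$ is then nonsingular for every
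$\theta$, so $f_V$ is continuous. When $\theta_k=0$, the variable $V_k$ is
independent of all the others, so \eqref{eq:tight} still holds. The rest of the
proof is unchanged, and $(\bV,\bX)$ is jointly Gaussian.
\end{remark}

\section{Proof of Corollary \ref{cor:gauss}}
\label{app:cor}

We repeat the usual gap calculation for DDF \cite{LKK,GHK}. Switch off the
users with $R_k\le\delta$, and use \eqref{eq:gauss} with $P_l=P$ for all $l$.
For any set $\cD$ of remaining users and any $\cS$, \eqref{eq:halfbit} shows
that the right side of \eqref{eq:ddf} is at least
\begin{align*}
&C_\cS+I(U(\cD);X(\cS^c)|X(\cS))-|\cD|/2\\
&\qquad=C_\cS+F(\cD,\cS^c)-|\cD|/2\ge R_\cD-|\cD|\delta,
\end{align*}
where the last step is \eqref{eq:cutset}. The reduced rates thus form a DDF
tuple with $C_1,\ldots,C_L$. Now apply Theorem~\ref{thm:main} in the Gaussian
form of Remark~\ref{rem:alphabets}. \qed

\section{Proof of Theorem \ref{thm:sumrate}}
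\label{app:sumrate}

Use \eqref{eq:gauss}, and let $g(\cS)=I(\bU;X(\cS))$. Condition
\eqref{eq:fronthaul} becomes $g(\cS)\le C_\cS$ for all $\cS$. Each $g(\cS)$ is
continuous in the powers. It is nonincreasing in $P_l$ for $l\notin\cS$, since
raising such a power only adds independent noise to $\bU$. The increment
$g(\cS\cup\{l\})-g(\cS)=I(X_l;\bU,X(\cS))$ is nondecreasing in $\cS$, so
$C_\cS-g(\cS)$ is submodular.

\emph{1) Choose the powers.}
The power vectors in $[0,P]^L$ that satisfy \eqref{eq:fronthaul} form a compact
set containing the origin. Fix one that maximizes $\sum_lP_l$, and call $\cS$
tight if $g(\cS)=C_\cS$. As in \eqref{eq:union}, the union $\cB$ of all tight
sets is tight. If $l\notin\cB$, then the constraints containing $l$ are slack,
and raising $P_l$ cannot violate the others. Hence $P_l=P$ for all
$l\notin\cB$, and
\[
I(\bU;\bX)=g(\cB)+I(\bU;X(\cB^c)|X(\cB))=C_\cB+F(\cK,\cB^c).
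\]
By \eqref{eq:halfbit}, $f_U(\cK)$ is at least the right side of
\eqref{eq:sumrate}.

\emph{2) Choose the rates.}
Let $\cA\subseteq\cK$ maximize $f_U$, and switch off the users outside $\cA$.
This preserves \eqref{eq:fronthaul}. For $k\in\cA$, put
\[
R_k=f_U(\cA\cap[1:k])-f_U(\cA\cap[1:k-1]).
\]
Submodularity gives $R_k\ge f_U(\cA)-f_U(\cA\setminus\{k\})\ge0$. For
$k\in\cD\subseteq\cA$, it also gives
\[
R_k\le f_U(\cD\cap[1:k])-f_U(\cD\cap[1:k-1]),
\]
and summing over $k\in\cD$ yields \eqref{eq:marton}. Finally,
$R_\cK=f_U(\cA)\ge f_U(\cK)$, which proves \eqref{eq:sumrate}. \qed

\end{document}
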